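\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Mm}{\mathrm{M}}
\newcommand{\Ll}{\mathrm{L}}
\DeclareMathOperator{\sign}{sign}

\title{How hard is it to determine an oriented matroid?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knauer, Montejano and Ram\'irez Alfons\'in asked how many circuits determine an oriented matroid, and solved the problem for matroids with a single reorientation class. We prove a universality theorem for reorientation classes: those of an integer matrix of polynomial size can encode, bijectively, the computations of an exponential-time machine.

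It follows that it is coNEXP-complete to decide whether the matroid of an integer matrix has a single reorientation class, or whether the fundamental circuits of a basis determine its orientation. This holds even for single-element lifts of series-parallel graphs. Likewise, orientability is NEXP-complete for matrices over $\mathbb Z[i]$. So, unconditionally, none of these properties is in NP or in coNP. We also show that the number of circuits needed in the worst case, in rank $r$ on $n$ elements, is $\Theta\bigl(\frac1n\binom nr\bigr)$, uniformly for $2\le r\le n-2$.
\end{abstract}

\maketitle

\section{Introduction}

We follow \cite{Ox} for matroids and \cite{BLSWZ} for oriented matroids. Hamidoune and Las Vergnas \cite{HLV}, building on work of Lehman \cite{Leh}, showed that a connected oriented matroid can be recovered from its signed circuits through one element. Knauer, Montejano and Ram\'irez Alfons\'in \cite{KMR} asked how few circuits will do when the underlying matroid is known.

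Their answer is complete for connected matroids with a single reorientation class. There, a set of circuits determines the orientation exactly when it covers the ground set and has a connected intersection graph \cite[Section 3]{KMR}. In particular, the fundamental circuits of any basis suffice. This leaves two questions.

\begin{quote}
\emph{Which matroids have a single reorientation class? How many circuits are needed for the others?}
\end{quote}

We prove that no efficiently checkable criterion answers the first question. We answer the second in the worst case, up to an absolute constant.

\subsection{Scope and results}
Ground sets are labeled, and two orientations lie in the same \emph{reorientation class} if they differ by reversing signs on a set of elements. A set of signed circuits of $\M$ \emph{determines} $\M$ if no other orientation of the underlying matroid $\Mm$ contains it. As in \cite{KMR}, let {\boldmath$\widetilde s(\Mm)$} be the least $k$ such that every orientation of $\Mm$ is determined by at most $k$ signed circuits. The parameter {\boldmath$s(\Mm)$} is defined in the same way, except that the supports must be chosen before the orientation.

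A \emph{system} $\Phi$ has Boolean variables $\xi_0,\dots,\xi_{V-1}$ and a list of \emph{constraints} $(a,b,c)$, each requiring
\[\xi_c\in\{\xi_a,\xi_b\}.\]
A \emph{solution} is an assignment with $\xi_0=0$ that satisfies all constraints. The zero assignment is the \emph{trivial} solution. A \emph{block} is a family of constraints $(a+ja',b+jb',c+jc')$, $0\le j\le m$, specified by seven integers in binary. A system given by blocks, with $V$ in binary, can be exponentially larger than its description. Our main result is the following (Theorem~\ref{thm:main}).

\begin{quote}
\emph{From a system given by blocks one can compute, in polynomial time, an integer matrix whose matroid has exactly one reorientation class for each solution.}
\end{quote}

It has these consequences.
\begin{itemize}
\item It is coNEXP-complete to decide whether the matroid of an integer matrix has a single reorientation class. The same holds for deciding whether the signed fundamental circuits of a basis determine the oriented matroid of the matrix (Theorem~\ref{thm:unique}).
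\item It is NEXP-hard to distinguish $s(\Mm)\le n$ from $\widetilde s(\Mm)\ge 2^{n^\varepsilon}$, where $n$ is the number of elements and $\varepsilon>0$ is a constant (Corollary~\ref{cor:gap}).
\item With one more gadget, it is NEXP-complete to decide whether the matroid of a matrix over $\mathbb Z[i]$ is orientable (Theorem~\ref{thm:orientable}).
\end{itemize}
Here NEXP is nondeterministic time $2^{\mathrm{poly}}$, and matrix entries are written in binary. By the nondeterministic time hierarchy theorem \cite{SFM}, a problem complete for NEXP or coNEXP lies neither in NP nor in coNP. Thus no unproved complexity assumption is involved.

In contrast, the largest value of $\widetilde s$ is easy to describe. In rank $r$ on $n$ elements it has order $\frac1n\binom nr$ (Theorem~\ref{thm:bounds}). In \cite[Section 4]{KMR} the order of $\widetilde s$ was found for uniform matroids of fixed corank.

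\subsection{Motivations and connections}\leavevmode
\medskip

$\bullet$ Regular matroids have one reorientation class \cite{BLV}, and the orientations of ternary matroids were described by Lee and Scobee \cite{LS}. Gelfand, Rybnikov and Stone \cite{GRS} described the classes of an arbitrary matroid through its circuits and cocircuits, which may be exponentially many. Our hard instances become graphic after a single contraction, so the difficulty begins one element away from the regular case.
\medskip

$\bullet$ Las Vergnas conjectured that the matroid of the affine $d$-cube has one reorientation class; see \cite{KMR}. We do not decide this conjecture. Our results show that true statements of this kind, about general integer matrices, cannot all have short, efficiently checkable proofs.
\medskip

$\bullet$ The closest earlier result is Richter-Gebert's theorem that orientability is NP-complete in rank three \cite{RG}. The idea of storing truth values in the relative positions of pseudolines comes from there. We need two further ingredients: an encoding with no unintended orientations, and a way to simulate exponentially many pseudolines by few elements. We know of no earlier hardness result for uniqueness or counting of reorientation classes of a given matrix. The rise from NP to NEXP under succinct input is classical \cite{PY}, also for periodic formulas \cite{MHRS}. Here the succinct input is an ordinary matrix.
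\medskip

$\bullet$ A representable and orientable matroid need not be representable over $\mathbb R$, as shown by Campbell and Geelen \cite{Cam}, or even in characteristic zero, as shown by Morales \cite{Mor}. Real representability of a matroid on $n$ elements can be decided in deterministic time $2^{\mathrm{poly}(n)}$ by \cite{Ren}. So, unless $\mathrm{EXP}=\mathrm{NEXP}$, orientability of a matrix is strictly harder than the geometric property it relaxes.

\subsection{Organization of the paper}
Section~\ref{sec:basic} expresses the orientations of our matroids as signs on the cycles of a graph. Section~\ref{sec:three} proves universality in rank three, for systems that are written out in full. Section~\ref{sec:lifts} compresses this construction and derives the results on uniqueness. Section~\ref{sec:orient} treats orientability. Section~\ref{sec:bounds}, which is independent of the others, gives the bounds on $\widetilde s$.

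\section{Basic definitions}\label{sec:basic}

\subsection{Liftings}
A \emph{lifting} of an oriented matroid $\N$ on $E$ is an oriented matroid $\M$ on $E\cup\{e_0\}$ such that $\M/e_0=\N$ and $e_0$ is not a loop. For every signed circuit $C$ of $\N$ there is a unique $\sigma(C)\in\{-,0,+\}$ such that $(C,\sigma(C))$ is a signed circuit of $\M$. We call $\sigma$ the \emph{signature} of the lifting. We use Las Vergnas' extension theorem in its dual form.

\begin{theorem}[{\cite[Proposition 7.1.4 and Theorem 7.1.8]{BLSWZ}}]\label{thm:LV}
A lifting is determined by its signature. A sign function $\sigma$ on the signed circuits of $\N$, with $\sigma(-C)=-\sigma(C)$, is the signature of a lifting if and only if this is so on every restriction of $\N$ of corank two.
\end{theorem}

Only connected restrictions need to be checked, since coloops are irrelevant and a direct sum of two circuits imposes no condition. A set $Y\subseteq E$ spans $e_0$ exactly when it contains a circuit with $\sigma\ne0$. Hence the underlying matroid of the lifting depends only on that of $\N$ and on the zeros of $\sigma$. If $\N$ is given by a real matrix, then any real weights on $E$ give a signature: take the sign of the weighted sum of the coefficients of each minimal dependency.

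Suppose that a vector configuration is split into two parts whose spans meet in the line spanned by a vector $f$. A \emph{route} is a minimal subset of one part that spans $f$. The circuits meeting both parts are the unions of two routes, one from each part. For a graph split along two vertices, the routes are the paths between these vertices.

\begin{observation}\label{obs:route}
If a connected restriction $Y$ of corank two meets both parts, then it meets one of them in a single route.
\end{observation}

\begin{proof}
The coranks of the two parts of $Y$ add up to one, so one part is independent. That part contains only one route. Each of its elements lies in a circuit of $Y$, and hence in this route.
\end{proof}

\subsection{Weighted graphs}
A \emph{weighted graph} $G$ is a loopless multigraph whose edges have directions and rational weights $w(e)$. Paths and cycles carry a direction of traversal. We identify them with their signed incidence vectors and extend $w$ linearly. Append the row $w$ to the incidence matrix of $G$, and then append the column $e_0=(0,\dots,0,-1)$. The matroid $\Ll(G)$ of this matrix is Zaslavsky's complete lift matroid \cite{Zas}. Its contraction by $e_0$ is the graphic matroid of $G$.

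A \emph{theta} is a union of three internally disjoint paths $P_1,P_2,P_3$ from one vertex to another. A \emph{signature of $G$} is a sign function $\sigma$ on cycles such that
\begin{itemize}
\item $\sigma(-C)=-\sigma(C)$, and $\sigma(C)=0$ if and only if $w(C)=0$;
\item for every theta there are real numbers $t_1,t_2,t_3$ with $\sigma(P_i-P_j)=\sign(t_i-t_j)$ for all $i\neq j$.
\end{itemize}
The orientation given by the matrix has the signature $\sign w$.

\begin{lemma}\label{lem:signature}
If $G$ is $2$-connected, then the reorientation classes of $\Ll(G)$ are in bijection with the pairs $\{\sigma,-\sigma\}$ of signatures of $G$.
\end{lemma}

\begin{proof}
Let $\N$ be the oriented matroid of the directed graph. Its connected restrictions of corank two are the thetas. The dual of a theta has rank two and three parallel classes, so all its extensions are obtained by adding a vector to its usual realization. Thus the second condition above is that of Theorem~\ref{thm:LV}, and the signatures of $G$ describe the liftings of $\N$ with underlying matroid $\Ll(G)$.

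A graphic matroid has one reorientation class \cite{BLV}, so every class of $\Ll(G)$ contains such a lifting. Since $\N$ is connected, a sign reversal fixing $\N$ affects all edges or none. Reversing all edges, or reversing $e_0$, changes $\sigma$ to $-\sigma$.
\end{proof}

If an edge is duplicated, with the same weight, then each signature extends uniquely. We do this freely.

\begin{example}
If $G$ consists of three parallel edges with distinct weights, then $\Ll(G)=U_{2,4}$. The signatures are the six linear orders of the edges, so there are three classes. Let $\xi_a,\xi_b,\xi_c$ record whether the pairs $12$, $23$, $13$ are inverted. These bits come from a linear order exactly when $\xi_c\in\{\xi_a,\xi_b\}$. This is the origin of our constraints.
\end{example}

\subsection{Systems and formulas}
A \emph{block of clauses} is a family of disjunctions $\ell_1(j)\vee\dots\vee\ell_t(j)$, $0\le j\le m$, in which each literal has a fixed sign and the index of its variable is an affine function of $j$. A single clause is a block with $m=0$.

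\begin{lemma}\label{lem:cnf}
From a formula given by blocks of clauses one can compute in polynomial time a system, given by blocks, whose nontrivial solutions are in bijection with the satisfying assignments. All nontrivial solutions have $\xi_1=1$. Written out in full, the system has a number of variables and constraints linear in the length of the full formula.
\end{lemma}

\begin{proof}
The inequality $\xi\le\xi'$ is the constraint $\xi\in\{\xi',\xi_0\}$. For each variable $y$ of the formula, represent its two literals by variables $y^+,y^-$ subject to
\[y^+\le \xi_1,\qquad y^-\le \xi_1,\qquad \xi_0\in\{y^+,y^-\},\qquad \xi_1\in\{y^+,y^-\}.\]
For each clause put $d_1=\ell_1$ and introduce $d_2,\dots,d_t$. Express $d_h=d_{h-1}\vee\ell_h$ by
\[d_h\in\{d_{h-1},\ell_h\},\qquad d_{h-1}\le d_h,\qquad \ell_h\le d_h,\]
and require $\xi_1\le d_t$. If $\xi_1=0$, all variables vanish. If $\xi_1=1$, then $y^+,y^-$ are complementary, the $d_h$ are determined, and the remaining conditions say that all clauses hold. Numbering the new variables consecutively within each block makes all indices affine.
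\end{proof}

\section{Matroids of rank three}\label{sec:three}

In this section we prove the following.

\begin{theorem}\label{thm:three}
From a system $\Phi$ written out in full one can compute in polynomial time an integer matrix of rank three such that the reorientation classes of its matroid are in bijection with the solutions of $\Phi$.
\end{theorem}

Take a directed triangle and replace its $i$th side by parallel edges whose weights form a finite set $X_i\subset\mathbb Q$. We call these weights \emph{marks}. In the resulting graph $T$, a theta consists of three parallel edges or of a triangle with one edge doubled. Write $x\prec x'$ if the cycle $x'-x$ has positive sign. A signature of $T$ then amounts to
\begin{itemize}
\item a linear order $\prec$ on each $X_i$, and
\item a map $\sigma\colon X_1\times X_2\times X_3\to\{-,0,+\}$ that is weakly increasing in each argument with respect to $\prec$, and vanishes exactly on the triples with sum zero.
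\end{itemize}
For marks $x\ne x'$ on one side, $y,y'$ on another, and $z$ on the third, we have
\begin{equation}\label{eq:mirror}
x+y+z=x'+y'+z=0\quad\Longrightarrow\quad(x\prec x'\iff y'\prec y).
\end{equation}
Indeed, both relations are equivalent to $\sigma(x',y,z)=+$.

\subsection{The construction}
First add to $\Phi$ the constraints $(v,0,v)$ for $0\le v<V$. They are always satisfied and form one block. Number all constraints by $0,\dots,W-1$, and put $P=V+3W$ and $N=2P^3$.

A \emph{slot} lies on one of the three sides and has a label $u\in\{0,\dots,P-1\}$. Its \emph{position} is
\[k=2u-2\ \text{ on side }1,\qquad k=2Pu\ \text{ on side }2,\qquad k=2P^2u\ \text{ on side }3.\]
It has two \emph{walls} $k$ and $k+1$, and \emph{inner marks} $k+j/4$ for $j$ in some set $J\subseteq\{1,2,3\}$. We refer to $k+j/4$ as mark $j$ of the slot. The slot is \emph{full} if $J=\{1,2,3\}$. We create slots, and declare some pairs of them \emph{linked}, as follows.
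\begin{itemize}
\item The variable $\xi_v$ gets full slots $v^1,v^2,v^3$, one on each side, all with label $v$. They are pairwise linked.
\item The constraint $(a,b,c)$ with number $g$ gets a full slot on side~1 with label $V+g$. This slot is linked to three \emph{wires}. These are slots on side~2 with labels $V+3g$, $V+3g+1$, $V+3g+2$ and with $J=\{2,3\}$, $\{1,2\}$, $\{1,3\}$. The wires are also linked to $a^1$, $b^1$, $c^1$, respectively.
\end{itemize}
A link between slots at positions $k,k'$ has the \emph{mirror} $-k-k'-1$ on the remaining side. Let $X_i$ consist of all even integers in $[-N,N]$ and all walls, inner marks and mirrors on side $i$. This defines $T=T(\Phi)$. All marks lie in $[-N,N]$, and $1$ is a wall on every side. We note two properties.

\begin{itemize}
\item[(P1)] The positions of three slots on different sides have a nonnegative sum, except for $0^1,0^2,0^3$, whose positions sum to $-2$.
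\item[(P2)] Slots at positions $k,k'$ on different sides are linked if and only if $-k-k'-1$ is a mark on the third side.
\end{itemize}
The first is immediate. For the second, an odd mark is a mirror or an upper wall. The sum $k+k'$ determines both labels, so a mirror belongs to only one pair of slots. If $-k-k'-1$ is an upper wall, then by (P1) both slots belong to $\xi_0$, and these are linked.

For linked slots we call the correspondence $k+\theta\leftrightarrow k'+1-\theta$ the \emph{reflection}, and write it as $x\mapsto x^*$. It exchanges lower and upper walls, and it takes mark $j$ to mark $4-j$ when both exist.

A solution of $\Phi$ defines an order on each $X_i$. Start from the numerical order and permute only the inner marks within each slot, as follows. In $v^1,v^2,v^3$, reverse them if $\xi_v=1$. For a constraint $(a,b,c)$, let $\xi_a,\xi_b,\xi_c$ decide whether the pairs $12$, $23$, $13$ of its slot are inverted, and also whether its three wires are inverted. The constraint ensures that this gives a linear order. All reflections reverse these orders, and distinct solutions give distinct orders.

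\begin{lemma}\label{lem:orders}
For every signature $\sigma$ of $T$, exactly one of $\sigma$ and $-\sigma$ has the orders defined by a solution of $\Phi$.
\end{lemma}

\begin{proof}
\emph{Integer marks.} Let $x,x+2$ be even marks. By \eqref{eq:mirror} with $z=-x$, the relation $x\prec x+2$ is equivalent to $-2\prec0$ on either of the other sides. Taking $x=-2$ shows that the three sides agree. So for exactly one of $\pm\sigma$, the even marks are in numerical order. We work with that one.

Let $x$ be an odd mark and take $z=-x-1$. Then
\[x-1\prec x\iff 1\prec2,\qquad x\prec x+1\iff0\prec1,\]
where the relations on the right are read on either of the other sides. The case $x=1$ shows that the six relations $0\prec1$ and $1\prec2$ on the three sides are equivalent. They cannot all fail, since $0\prec2$. Thus all integer marks are in numerical order.

\emph{Slots of variables.} By \eqref{eq:mirror}, every reflection reverses $\prec$. Call an inner mark \emph{enclosed} if it lies between its walls in $\prec$. Reflections preserve this property.

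Going around the three links of a variable shows that $k+\theta\mapsto k+1-\theta$ reverses the order on the five marks of each of its slots. Hence mark~2 is enclosed, and mark~1 is enclosed if and only if mark~3 is. Moreover, the pair $12$ is inverted if and only if $23$ is. So the inner marks are in numerical order in all three slots, or reversed in all three. Put $\xi_v=0$ or $\xi_v=1$ accordingly.

\emph{The variable $\xi_0$.} Apply \eqref{eq:mirror} to the triples $(-\frac54,\frac12,\frac34)$ and $(-1,\frac14,\frac34)$. We find that mark~3 of $0^1$ precedes its upper wall if and only if $\xi_0=0$. If $\xi_0$ were $1$, mark~3 would precede mark~2, and therefore the upper wall, a contradiction. So $\xi_0=0$, and mark~3 of $0^1$ is enclosed.

\emph{Slots of constraints.} The second and third wires of the constraint $(v,0,v)$ give a chain of reflections from mark~3 of $0^1$ to mark~3 of $v^1$. Hence all inner marks of variables are enclosed. By reflection, so are those of wires and constraints. Finally, the wires of $(a,b,c)$ show that the pairs $12$, $23$, $13$ of its slot are inverted according to $\xi_a,\xi_b,\xi_c$. Transitivity of $\prec$ gives $\xi_c\in\{\xi_a,\xi_b\}$.
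\end{proof}

We call a signature \emph{normalized} if its orders are those of a solution.

\begin{lemma}\label{lem:triples}
The orders defined by a solution belong to exactly one signature of $T$.
\end{lemma}

\begin{proof}
For a triple of marks let $l$ be the sum of their floors and $h$ the sum of their ceilings. Call the triple \emph{critical} if $l<0<h$. We first show that the sign of every triple is forced.

An integer triple with positive sum can be lowered to one with sum zero. At each step, subtract $1$ from an odd entry if there is one, and otherwise subtract $2$ from a positive entry. So its sign must be $+$. Negative sums are symmetric. Since $\lfloor x\rfloor\preceq x\preceq\lceil x\rceil$ for every mark, each noncritical triple must have the sign of its sum.

A critical triple has at least two inner marks. If it has exactly two, say $x$ and $y$, then $l=-1$. By (P2) their slots are linked and the third entry is the mirror. Every link involves a full slot, say that of $x$. Replacing $x$ by $y^*$ gives a triple with sum zero. So the sign must be
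\begin{equation}\label{eq:critical}
-,\ 0,\ +\qquad\text{according as}\qquad x\prec y^*,\quad x=y^*,\quad x\succ y^*.
\end{equation}
If both slots are full, the two possible rules agree, because the reflection reverses order.

If a critical triple has three inner marks, then by (P1) they lie in $0^1,0^2,0^3$. These slots are full and in numerical order. Moving monotonically in steps of $\frac14$ within them leads to a triple with sum zero. So the triple must have the sign of its sum.

Conversely, define $\sigma$ by these rules. It has the required zeros. To check monotonicity, fix two entries and let the third increase along $\prec$. Both $l$ and $h$ increase weakly. So the noncritical signs increase weakly, and they are negative before any critical triple and positive after it. It remains to compare the critical triples with each other.

If exactly one fixed entry is inner, the critical values of the moving entry are the inner marks of one slot. Rule \eqref{eq:critical} is increasing in both $x$ and $y$, as required. If both fixed entries are inner marks of slots of $\xi_0$, the critical values lie in the third slot of $\xi_0$. They are then in numerical order, and each sign is that of the sum. In all other cases there is at most one critical value.
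\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The matroid $\Ll(T)$ has rank three and $O(P^3)$ elements. Multiplying the row of weights by $4$ makes its matrix integral. Lemmas~\ref{lem:signature}, \ref{lem:orders} and~\ref{lem:triples} give the bijection.
\end{proof}

\begin{corollary}
Every positive integer is the number of reorientation classes of a rational matroid of rank three. For integer matrices of rank three, counting the classes is $\#\mathrm P$-hard, and deciding whether there is only one is $\mathrm{coNP}$-complete.
\end{corollary}

\begin{proof}
The system $\xi_0\le\xi_1\le\dots\le\xi_{V-1}$ has $V$ solutions. Hardness follows from Lemma~\ref{lem:cnf}. Two inequivalent chirotopes certify that there is more than one class. In rank three they have polynomial size, and testing equivalence means solving a linear system over $\mathbb F_2$.
\end{proof}

\section{Lifts of series-parallel graphs}\label{sec:lifts}

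If $\Phi$ is given by blocks, then $T(\Phi)$ may be exponentially large, but its marks form few arithmetic progressions. We replace each progression by a graph of logarithmic size, without gaining or losing a signature.

Let $H$ be a weighted graph with parallel edges $a_0,\dots,a_m$ from $u$ to $v$, where $m\ge2$ and $w(a_j)=\alpha+j\beta$ with $\beta>0$. The sequence $(a_j)$ is \emph{increasing} in a signature if $a_0\prec\dots\prec a_m$. It is \emph{monotone} if this or the reverse holds.

Put $k=\lfloor m/2\rfloor$ and $m'=\lceil m/2\rceil$. Form $H'$ by deleting all the $a_j$ except $a_k$ and $a_{m'}$, and adding
\begin{itemize}
\item a new vertex $u'$;
\item edges $b_0,\dots,b_{m'}$ from $u$ to $u'$, with $w(b_j)=\alpha+j\beta$;
\item edges $d_0,d_k$ from $u'$ to $v$, with weights $0$ and $k\beta$.
\end{itemize}
Let $R$ consist of the new edges together with $a_k$ and $a_{m'}$. Every route of $R$ from $u$ to $v$ has weight $\alpha+j\beta$ for some $0\le j\le m$. We call $j$ its \emph{index}. All indices occur.

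\begin{lemma}\label{lem:halve}
The signatures of $H$ in which $(a_j)$ is increasing are in bijection with the signatures of $H'$ in which $(b_j)$ is increasing. Under this bijection, a cycle inside $R$ has the sign of its weight. Any other cycle of $H'$ has the sign of the cycle of $H$ obtained by replacing its route in $R$, if any, by the edge $a_j$ of the same weight.
\end{lemma}

\begin{proof}
Given a signature of $H$ with $(a_j)$ increasing, define signs on $H'$ as stated. The zeros are correct, and thetas inside or outside $R$ satisfy the required condition. By Observation~\ref{obs:route}, two cases remain. A theta meeting $R$ in one route has the signs of a theta of $H$. Otherwise the theta is the union of two routes of $R$, with indices $j$ and $j'$, and one outside path $Q$ from $u$ to $v$. If $j\ne j'$, it has the signs of the theta formed by $a_j,a_{j'},Q$. If $j=j'$, its cycle inside $R$ has sign zero, and both routes compare with $Q$ in the same way. So we have a signature of $H'$.

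Conversely, let $\sigma'$ be a signature of $H'$ with $(b_j)$ increasing. We first show that $\sigma'=\sign w$ on $R$. Let $p\in\{0,k\}$ and $q\in\{k,m'\}$. The triangle $b_j+d_p-a_q$ has weight zero for $j=q-p$, which lies in $\{0,\dots,m'\}$. By the theta condition, it has the sign of its weight for every $j$. Each of the cycles $d_k-d_0$ and $a_{m'}-a_k$ (if $k\ne m'$) forms a theta with two such triangles, one of weight zero. So these cycles also have the signs of their weights. The cycles $b_j-b_{j'}$ do so by hypothesis, and $R$ has no others.

Now fix an outside path $Q$ from $u$ to $v$, and consider $\sigma'(S-Q)$ for the routes $S$ of $R$. Distinct routes can share an index only if it is $k$ or $m'$. A route with two edges and with such an index $q$ forms a cycle of weight zero with $a_q$, so $\sigma'(S-Q)=\sigma'(a_q-Q)$. Hence the sign depends only on the index $j$, and we call it $\sigma(a_j-Q)$.

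For every $j<m$ there are routes of indices $j$ and $j+1$ that differ only in their first edge: use $d_0$ if $j<m'$, and $d_k$ otherwise. Hence $\sigma(a_j-Q)$ is weakly increasing in $j$. It vanishes for at most one $j$. Declare $(a_j)$ increasing and keep the signs of the cycles outside $R$. Thetas of $H$ containing two or three of the $a_j$ now satisfy the required condition, and the others inherit it from $H'$. The two constructions are mutually inverse.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
From a system $\Phi$ given by blocks one can compute in polynomial time a $2$-connected series-parallel graph $G$, with weights in $\frac14\mathbb Z$, such that the reorientation classes of $\Ll(G)$ are in bijection with the solutions of $\Phi$. The class of the defining matrix corresponds to the trivial solution.
\end{theorem}

\begin{proof}
Number the constraints consecutively within each block, and let $q$ be the number of blocks, including the added one. For a given block, each kind of wall, inner mark or mirror of $T(\Phi)$ is an affine function of the parameter $j$. The corresponding marks for the variables are affine functions of $v$. So each $X_i$ is a union of $O(q)$ arithmetic progressions, one of which consists of the even marks. Their first terms, differences and lengths have $O(\log P)$ bits and can be computed directly from the blocks.

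None of these progressions contains two inner marks of one slot. By Lemma~\ref{lem:orders}, each of them, listed in numerical order, is increasing in every normalized signature. Thus each is monotone in every signature. Duplicate edges so that the progressions use disjoint sets of edges.

Apply Lemma~\ref{lem:halve}, to $\sigma$ or $-\sigma$ as appropriate, until each progression has been shortened to at most two terms. A step does not affect the orders on the other progressions. So the signatures of $T$ are in bijection with those signatures of the final graph $G$ in which all shortened progressions are monotone. A sequence with at most two terms is always monotone, so these are all the signatures of $G$. The bijection commutes with negation and preserves $\sign w$. Lemmas~\ref{lem:signature}, \ref{lem:orders} and~\ref{lem:triples} now give the required correspondence.

A progression with $m+1\ge2$ terms has been replaced by a two-terminal series-parallel graph with at most $4\lceil\log_2m\rceil+2$ edges. This graph can be written down without listing the terms. Hence $G$ has $O(q\log P)$ edges and is computable in polynomial time.
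\end{proof}

We call the subgraph that replaces a progression a \emph{ruler}. Applying Lemma~\ref{lem:halve} step by step shows the following for normalized signatures. A cycle inside a ruler has the sign of its weight. Every other cycle has the sign of the cycle of $T$, with its duplicated edges, obtained by replacing routes by edges. Note also that we may keep any chosen mark as a single edge of $G$, by listing it as an additional progression with one term.

The next lemma is the Cook--Levin construction, arranged in blocks.

\begin{lemma}\label{lem:nexp}
Let $\Lambda$ be a language in $\mathrm{NEXP}$. From a word $I$ one can compute in polynomial time a system, given by blocks, that has only the trivial solution if $I\notin\Lambda$, and at least $2^{2^{|I|}}$ solutions if $I\in\Lambda$. All its nontrivial solutions have $\xi_1=1$.
\end{lemma}

\begin{proof}
There are a deterministic one-tape machine and integers $K,\tau\le2^{\mathrm{poly}(|I|)}$, computable in polynomial time, with the following properties. We have $I\in\Lambda$ if and only if the machine accepts $I$ followed by some witness in $\{0,1\}^K$. The last $2^{|I|}$ bits of the witness do not affect acceptance. The head stays strictly between two endmarkers in cells $0$ and $\tau-1$. The machine halts in fewer than $\tau$ steps with its head on cell~$1$, and its configuration is then repeated.

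Write the first $\tau$ configurations one after another as a word of length $\tau^2$. Its letters come from a fixed alphabet and record a tape symbol and, at the head, the state. For $1\le j<\tau^2-\tau$, the letter at position $j+\tau$ is a fixed function of those at $j-1,j,j+1$. This also holds at the ends of a configuration, where the endmarker is copied.

Use one Boolean variable for each position and letter, numbered by position first. A bounded number of blocks of clauses says that each position has exactly one letter and that the transition rule holds. The letters at positions $0,\dots,\tau$ are prescribed, except that each witness position may contain $0$ or $1$. This takes $O(|I|)$ further blocks, since the witness and the blank cells occupy intervals. One more clause requires acceptance. Satisfying assignments are in bijection with accepted witnesses, and Lemma~\ref{lem:cnf} finishes the proof.
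\end{proof}

\begin{theorem}\label{thm:unique}
The following problems are $\mathrm{coNEXP}$-complete.
\begin{itemize}
\item[(a)] Given an integer matrix, does its matroid have a single reorientation class?
\item[(b)] Given an integer matrix and a basis, do the signed fundamental circuits of the basis determine the oriented matroid of the matrix?
\end{itemize}
Both remain complete for the matroids $\Ll(G)$ with $G$ series-parallel.
\end{theorem}

\begin{proof}
A negative answer is certified by a second chirotope with the same bases. On $n$ elements it is a list of at most $2^n$ signs. The chirotope axioms, the given circuits and all $2^n$ sign reversals can be checked in exponential time. So both problems are in coNEXP. Hardness of (a) follows from Lemma~\ref{lem:nexp} and Theorem~\ref{thm:main}, after multiplying the row of weights by $4$.

For (b) use the same construction, keeping the mark $0$ as a single edge on sides 1 and~2. Extend these two edges to a spanning tree $F$ of $G$. Then $B=F\cup\{e_0\}$ is a basis, and its signed fundamental circuits are the $(C,\sigma(C))$ with $C$ a fundamental cycle of $F$. Such a cycle either lies in a ruler, or consists of one route and one or both of the two chosen edges. In the second case it corresponds to a comparison of a mark with $0$, or to a triple $(0,0,z)$, which is not critical. So it has the sign of its weight in every normalized signature. A nontrivial solution therefore gives a different orientation with the same signed fundamental circuits.

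If there is no nontrivial solution, then $\Ll(G)$ has one class. It is connected, because $\Ll(G)/e_0$ is connected and $e_0$ is neither a loop nor a coloop. So the fundamental circuits of $B$ cover the ground set and have a connected intersection graph. A sign reversal that preserves each of them up to sign must then affect all elements or none. Hence they determine the orientation.
\end{proof}

\begin{corollary}\label{cor:gap}
There is an $\varepsilon>0$ for which it is $\mathrm{NEXP}$-hard to distinguish $\widetilde s(\Mm)\ge2^{n^\varepsilon}$ from $s(\Mm)\le n$, where $\Mm$ is the matroid of an integer matrix with $n$ columns.
\end{corollary}

\begin{proof}
Use the same reduction. If $I\notin\Lambda$, the fundamental circuits of a basis determine every orientation, so $s(\Mm)\le n$. If $I\in\Lambda$, there are at least $2^{2^{|I|}}$ orientations. Each is specified by at most $\widetilde s(\Mm)$ signed sets, so $3^{n\widetilde s(\Mm)}\ge2^{2^{|I|}}$. As $n$ is polynomial in $|I|$, the bound follows for all long enough $I$.
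\end{proof}

\section{Orientability}\label{sec:orient}

The matroid of a real matrix always has an orientation, which in our construction is the trivial solution. We now exclude this solution, and no other, by adding five complex columns. The gadget expresses the fact that a square is positive.

\begin{theorem}\label{thm:orientable}
It is $\mathrm{NEXP}$-complete to decide whether the matroid of a matrix over $\mathbb Z[i]$ is orientable.
\end{theorem}

\begin{proof}
Membership follows by guessing a chirotope. For hardness, take $\Phi$ from Lemma~\ref{lem:nexp} and $G$ from Theorem~\ref{thm:main}. The slot $1^1$ has position $0$. Keep its marks $\frac14,\frac12,0$ as single edges $f_0,f_1,f_3$. In a normalized signature we have
\begin{equation}\label{eq:switch}
f_3\prec f_0\prec f_1\ \text{ if }\xi_1=0,\qquad f_3\prec f_1\prec f_0\ \text{ if }\xi_1=1.
\end{equation}
Identify elements with columns, and put $e=-e_0/4$ and $t=i$. Then $f_1=f_0+e$ and $f_3=f_0+t^2e$. Add a zero row, let $h$ be its unit vector, and add the columns
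\[f_2=f_0+te,\qquad p_1=h+f_0,\qquad p_2=h+t^{-1}f_0,\qquad q_1=h-e,\qquad q_2=h-te.\]
After scaling the row of weights by $4$, all entries lie in $\mathbb Z[i]$. Call the resulting matroid $\Mm'$.

The points of $D=\{p_1,p_2,q_1,q_2\}$ lie in a plane containing the line $e_0f_0$. None of them is on this line, and no three are collinear. The lines $p_1p_2$, $q_1q_2$ and $p_jq_l$ meet it in $f_0$, $e_0$ and $f_{j+l-1}$, respectively. We show that $\Mm'$ is orientable if and only if $\Phi$ has a solution with $\xi_1=1$.
\smallskip

Suppose that $\Mm'$ is oriented. In the restriction to $D\cup\{e_0,f_0,\dots,f_3\}$ the set $D$ is a cocircuit, and we reorient to make it positive. Realize the rank-two restriction to $\{e_0,f_0,\dots,f_3\}$ by vectors in $\mathbb R^2$.

Any two points $d,d'\in D$ form a circuit with a point $y$ of the line, and they have opposite signs in it by orthogonality. Choose this circuit with $d$ positive, and let $\overrightarrow{dd'}$ be the vector of $y$ multiplied by its sign in the circuit. For distinct $d,d',d''$, the vector $\overrightarrow{dd''}$ is a positive combination of $\overrightarrow{dd'}$ and $\overrightarrow{d'd''}$. Indeed, the six points involved form the graphic matroid of $K_4$, whose orientations are realizable. In a realization the three vectors are positive multiples of the corresponding sides of a triangle.

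It follows that the sign of $\det(\overrightarrow{p_1p_2},\overrightarrow{p_jq_l})$ does not depend on $j$, and that the sign of $\det(\overrightarrow{q_1q_2},\overrightarrow{p_jq_l})$ does not depend on $l$. Their product $\epsilon_{jl}$ therefore satisfies
\[\epsilon_{11}\epsilon_{22}=\epsilon_{12}\epsilon_{21}.\]
Now $\epsilon_{jl}$ tells which of the two arcs of the projective line between $f_0$ and $e_0$ contains $f_{j+l-1}$. Thus $\epsilon_{12}=\epsilon_{21}$, and so $f_1$ and $f_3$ lie on the same arc. This property is invariant under sign reversal, and it says that they are on the same side of $f_0$ in $\prec$. By \eqref{eq:switch}, the restriction to $\Ll(G)$ corresponds to a solution with $\xi_1=1$.
\smallskip

Conversely, take such a solution. Let $\sigma$ be the negative of its normalized signature, so that $f_0\prec f_1\prec f_3$. Add the edge $f_2$ to $G$ as a duplicate of $f_1$, obtaining $G'$. Then give each cycle through $f_2$ whose sign is zero the sign with which it traverses $f_2$. This preserves the theta condition, because it amounts to a small change in one of the three numbers. Now $f_0\prec f_1\prec f_2\prec f_3$, and the cycles of sign zero are those that are dependent in $\Mm'$.

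In $\Mm'/e_0$, the parts $G'$ and $D$ have spans meeting in the line of the common image $f$ of the $f_j$. The vectors of $D$ become $h+f$, $h+t^{-1}f$, $h$, $h$. This matroid is unchanged if we replace $t$ by $2$. Let $\N$ be the resulting real oriented matroid. The routes of $D$ are the five pairs other than $\{q_1,q_2\}$, and each is collinear in $\Mm'$ with one of the $f_j$. We extend $\sigma$ to the circuits of $\N$.

Let $Q$ be a route of $G'$, that is, a path from the tail of $f_0$ to its head. Put $\sigma(f_j-Q)=0$ if $Q=f_j$. The signs $\sigma(f_j-Q)$ increase weakly with $j$, and at most one is zero. So there is a real number $\omega$ with
\[\sigma(f_j-Q)=\sign(\omega_j-\omega),\qquad(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,2,4).\]
Give $Q$ the total weight $\omega$, and give $p_1,p_2,q_1,q_2$ the weights $0,0,-1,-2$. Use these weights to define $\sigma$ on the circuits inside $Q\cup D$. The circuits inside $D$ get nonzero signs that do not depend on $Q$. In $\N$ the five routes express $f$ as
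\[2(p_1-p_2),\qquad p_1-q_1,\qquad p_1-q_2,\qquad 2(p_2-q_1),\qquad 2(p_2-q_2),\]
with weights $0,1,2,2,4$. Hence the circuit formed by $-Q$ and a route collinear with $f_j$ gets the sign $\sigma(f_j-Q)$.

By Observation~\ref{obs:route}, a connected restriction of $\N$ of corank two lies in $G'$, or lies in some $Q\cup D$, or meets $D$ in a single route. In the first two cases $\sigma$ is a signature on it by construction. In the last case it has the signs of a theta of $G'$ in which the route is replaced by a duplicate of the corresponding $f_j$. So Theorem~\ref{thm:LV} gives a lifting of $\N$. The zeros of $\sigma$ are exactly the circuits of $\N$ that are dependent in $\Mm'$. Therefore this lifting is an orientation of $\Mm'$.
\end{proof}

\section{General bounds}\label{sec:bounds}

Although $\widetilde s$ is hard to estimate for an individual matroid, its maximum can be found up to a constant factor. We use a theorem of Pikhurko on Tur\'an systems \cite[Lemma 2.3]{Pik}. There is a constant $c$ such that, for $d\in\{1,2\}$ and $d\le k\le n$, some family of at most $c\,k^{-d}\binom n{k-d}$ subsets of size $k-d$ of an $n$-set has a member inside every $k$-subset. The lower bound combines the residue classes of Graham and Sloane \cite{GS} with a higher-rank form of the trigonometric arrangements of F\"uredi and Pal\'asti \cite{FP}.

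\begin{theorem}\label{thm:bounds}
There is an absolute constant $c'$ such that, for $2\le r\le n-2$, every orientable matroid $\Mm$ of rank $r$ on $n$ elements satisfies
\[\widetilde s(\Mm)\le\frac{c'}n\binom nr,\qquad\text{while}\qquad\widetilde s(U_{r,n})\ge\frac1n\binom nr.\]
\end{theorem}

\begin{proof}
Fix an orientation $\M$ of $\Mm$. Suppose that the bases are covered by $m$ families, on each of which at most $b$ signed circuits determine the chirotope up to a common sign. The base graph is connected, and one signed circuit gives the relative sign of two adjacent bases. So at most $m(b+1)$ signed circuits determine $\M$.

Let $r\ge n/2$. Apply Pikhurko's theorem with $k=n-r$ and $d=1$, and take complements. This gives at most $c\binom nr/(r+1)$ sets of size $r+1$ such that each basis lies in one of them. Such a set, if it contains a basis, contains a unique circuit, which gives the relative signs of all its bases. So $b=1$, and the upper bound follows.

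Let $r<n/2$. Now take $k=r$ and $d=2$. This gives at most
\[\frac c{r^2}\binom n{r-2}\le\frac{4c}{n^2}\binom nr\]
independent sets $A$ of size $r-2$ such that each basis contains one of them. Each contraction $\M/A$ has rank two, and we claim that at most $n$ of its circuits determine it. Ignore loops, choose one element in each parallel class, and use one circuit for each remaining element. After a reorientation, label the chosen elements $1,\dots,l$ so that $\chi(a,a')=+$ for $a<a'$. The signed circuits on $\{1,j,j+1\}$, for $2\le j<l$, force all $\chi(1,j)$ and $\chi(j,j+1)$ to be equal. In any realization, the vectors $2,\dots,l$ then lie on one side of the first vector, in angular order. This proves the claim. Each of these circuits is the restriction of a signed circuit of $\M$. So we may take $b=n$, and the upper bound follows again.

For the lower bound, choose a residue $\rho$ such that the family $\mathcal F$ of $r$-subsets of $\{1,\dots,n\}$ with sum $\rho$ modulo $n$ has at least $\binom nr/n$ members. No two members differ by a single exchange. Consider the alternating function
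\[p(a_1,\dots,a_r)=\sin\frac{\pi(a_1+\dots+a_r-\rho)}n\ \prod_{j<l}\sin\frac{\pi(a_l-a_j)}n.\]
On distinct arguments it vanishes exactly on $\mathcal F$. Fix the first $r-2$ arguments. By the identity
\[2\sin(\theta+x+y)\sin(y-x)=\cos(\theta+2x)-\cos(\theta+2y),\]
the function takes the form $p(\dots,a,a')=\lambda\mu_a\mu_{a'}(\gamma_a-\gamma_{a'})$. So $p$ satisfies the three-term Grassmann--Pl\"ucker relations.

If a member of $\mathcal F$ occurs in one term of such a relation on distinct elements, then the other two terms are nonzero, and they have opposite signs. We may therefore replace the zeros of $\sign p$ on $\mathcal F$ by arbitrary signs. Each choice gives the chirotope of a uniform oriented matroid \cite[Theorem 3.6.2]{BLSWZ}. In any of these, the sign of a member of $\mathcal F$ can be reversed, and this affects only the circuits containing that member. A determining set must thus include a circuit containing each member of $\mathcal F$, and no circuit contains two.
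\end{proof}

\end{document}
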